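\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{bm,amsmath,amssymb}

\begin{document}

\title{COSMOLOGICAL CONSTANT FROM TORSION BEYOND VACUUM DOMINANCE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The four-fermion interaction generated by torsion has been proposed to give a positive cosmological constant when quarks condense.
We calculate this contribution without the vacuum-dominance approximation.
The term kept in that approximation obeys an exact sum rule and is negative for every Barbero-Immirzi parameter $\gamma$ and every nonminimal vector coupling $\alpha$.
The full contribution grows logarithmically with the scale at which torsion is eliminated.
We find its asymptotic dependence on the couplings for any number of colors $N\geq3$.
At leading order in $1/N$ we also find its asymptotic value, which is negative and proportional to $\gamma^2(11+7\alpha^2)/(\gamma^2+1)$.
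We determine the more general couplings to torsion for which it is positive.
\end{abstract}

\maketitle

The acceleration of the Universe is well described by a positive vacuum energy density $\rho_\textrm{obs}\approx(2.3\,\mbox{meV})^4$.
Pop{\l}awski has proposed that this energy is produced by the condensation of quarks in a spacetime with torsion \cite{Pop1,Pop2}.
In the Einstein-Cartan-Sciama-Kibble (ECSK) gravity, torsion generates a contact interaction between axial fermion currents \cite{HD,Hehl}.
The extended form of the proposal \cite{Pop2} includes the Holst term, with the Barbero-Immirzi parameter $\gamma$ \cite{Holst,PR}, and the nonminimal coupling $\alpha$ of Freidel, Minic and Takeuchi \cite{FMT}.
Using the vacuum-dominance approximation of Shifman, Vainshtein and Zakharov \cite{SVZ}, it arrives at
\begin{equation}
\Lambda=\frac{\kappa^2}{3}\frac{\gamma^2(\alpha^2+1)}{\gamma^2+1}\sigma^2,
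\label{old}
\end{equation}
where $\kappa=m_\textrm{Pl}^{-2}$ and $\sigma=\langle0|\bar{q}q|0\rangle$ is the condensate of one light flavor.
This expression is positive, and it matches the observed value for $\alpha=0$ and $\gamma\approx1/550$.
However, vacuum dominance is not controlled for the color-singlet currents to which torsion couples.
Even for a large number of colors, the terms that it discards are of the same order as the term that it keeps.
It also does not commute with the renormalization group \cite{NT}, while the interaction is generated eighteen orders of magnitude above the hadronic scale.

Alexander et al. have studied condensates that are caused by the four-fermion interaction itself \cite{ABC}.
That approach has been developed further in recent work \cite{ABY,Liu}.
It uses a mean field in a selected channel and needs a critical coupling or a Fermi surface.
The quark condensate, in contrast, is formed by quantum chromodynamics (QCD), and torsion is a small perturbation of a strongly coupled vacuum.

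Diakonov, Tumanov and Vladimirov have derived the general contact interaction due to nonpropagating torsion and averaged it over a gas of free fermions \cite{DTV}.
For the QCD vacuum, we know of no calculation that goes beyond (\ref{old}).
Vieira, Pereira and Alkofer have recently noted, in the context of propagating torsion, that such a calculation requires matching the torsion and QCD scales, with nonperturbative information on the condensates \cite{VPA}.

In this paper, we carry out this matching for the general contact interaction and obtain three results.
The first is an exact sum rule (\ref{sumrule}) for the term that (\ref{old}) approximates.
It shows, for any number of colors $N$, that this term is negative for all $\gamma$ and $\alpha$.
The second is the formula (\ref{asym}), which gives the dependence of the full cosmological constant on the couplings in the limit of a high torsion scale, for every $N\geq3$.
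The third is the value (\ref{main}) of the full cosmological constant in that limit at leading order in $1/N$, which replaces (\ref{old}).
The tools that we take from QCD are known: Witten's positivity argument \cite{Wit}, the one-loop mixing of four-quark operators \cite{BBK,BHJ}, and large-$N$ factorization \cite{tH,NSVVZ}.

We keep the premises of \cite{Pop1,Pop2}.
We consider only quarks and their strong interaction, and we calculate only the part of the vacuum energy that is due to torsion.
The larger part that does not depend on $\kappa$ is assumed to be cancelled, and the exchange of gravitons \cite{PBV} is not included.
There are $n\geq2$ light flavors, whose masses are taken to zero and whose chiral symmetry is spontaneously broken at the scale $\lambda_\textrm{QCD}$.
The vacuum angle is zero.

We use $\hbar=c=1$ and the signature $(+,-,-,-)$.
Let $V^k=\bar{\psi}\gamma^k\psi$ and $A^k=\bar{\psi}\gamma^5\gamma^k\psi$ be the vector and axial currents, summed over colors and flavors.
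If nonpropagating torsion couples equally to all flavors, its elimination adds to the Lagrangian a term of the form \cite{DTV}
\begin{equation}
L_4=\kappa\bigl(c_A A_kA^k+c_V V_kV^k+c_{VA}V_kA^k\bigr).
\label{L4}
\end{equation}
The operators in (\ref{L4}) are renormalized in the $\overline{\textrm{MS}}$ scheme at the scale $M$ at which torsion is eliminated, $M\sim m_\textrm{Pl}$ in the ECSK gravity.
In the model of \cite{Pop2}, the trace of the contortion tensor couples to $\alpha V^k$.
We let it couple to $J^k=\alpha V^k+\beta A^k$, which includes the couplings studied in \cite{Merc,Alexandrov}.
Because the Cartan equations are algebraic, the result of \cite{FMT} holds with $\alpha V^k$ replaced by $J^k$:
\begin{equation}
L_4=\frac{3\kappa}{16}\frac{\gamma^2}{\gamma^2+1}\Bigl(A_kA^k+\frac{2}{\gamma}J_kA^k-J_kJ^k\Bigr).
\end{equation}
For real $\alpha$, $\beta$ and $\gamma\neq0$, we thus have
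\begin{equation}
c_A=\frac{3}{16}\frac{\gamma^2}{\gamma^2+1}\Bigl(1+\frac{2\beta}{\gamma}-\beta^2\Bigr),\qquad
c_V=-\frac{3}{16}\frac{\gamma^2\alpha^2}{\gamma^2+1}.
\label{coup}
\end{equation}
The model of \cite{Pop2} has $\beta=0$, so that $c_A>0$ and $c_V\leq0$.
The ECSK gravity has $\alpha=\beta=0$ and $\gamma\rightarrow\infty$.

We first relate $L_4$ to the cosmological constant.
The weight in the Euclidean functional integral $Z$ is $\exp(-S_\textrm{QCD}+\int L_4\,d^4x)$.
The free-energy density $F=-\ln Z/\mathcal{V}$, where $\mathcal{V}$ is the four-volume, therefore changes at first order in $\kappa$ by minus the QCD average of $L_4$.
In the vacuum, the effective action contains $-\int F\sqrt{-g}\,d^4x$, so that $\langle0|T_{ik}|0\rangle=Fg_{ik}$.
The shift of the vacuum energy density is thus
\begin{equation}
\rho_1=-\langle0|L_4|0\rangle.
\label{shift}
\end{equation}
Higher orders are suppressed by $\kappa\lambda_\textrm{QCD}^2\sim10^{-38}$.

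The sign in (\ref{shift}) is opposite to that in \cite{Pop1,Pop2}.
There, the energy-momentum tensor is brought to the form $T_{ik}=T^{(0)}_{ik}+L_4g_{ik}$, where $T^{(0)}_{ik}$ has its torsion-free form, and the second term is identified with the vacuum energy.
But the expectation value of $T^{(0)}_{ik}$ also changes at first order in $\kappa$.
Including this change gives a second derivation of (\ref{shift}).
For massless quarks, the Dirac equation makes the classical trace of $T^{(0)}_{ik}$ equal to $-2L_4$, so the classical trace of $T_{ik}$ is $2L_4$.
The trace anomaly adds $(\lambda_\textrm{QCD}\,\partial/\partial\lambda_\textrm{QCD}+M\,\partial/\partial M)F$ to the expectation value.
At first order this addition equals $6\rho_1$, because $\rho_1/\kappa$ has mass dimension six.
Hence $4\rho_1=2\langle0|L_4|0\rangle+6\rho_1$, which is (\ref{shift}).

A state-independent part of (\ref{shift}) cannot be distinguished from a bare cosmological constant.
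To isolate the shift produced by condensation, we define
\begin{equation}
\langle O\rangle=\langle0|O|0\rangle-\langle O\rangle_{T_\ast},
\label{sub}
\end{equation}
where the last average is taken in the chirally symmetric phase, at zero chemical potential and a fixed temperature $T_\ast$ of order $\lambda_\textrm{QCD}$.\footnote{
Nothing below relies on this choice of reference state.
The derivations also hold if $\langle O\rangle$ is the $\overline{\textrm{MS}}$ vacuum expectation value without any further subtraction.
Terms that only redefine the quark masses and the gauge coupling are included in these parameters.
}
Parity gives $\langle V_kA^k\rangle=0$, so the torsion-induced cosmological constant is
\begin{equation}
\Lambda=\kappa\rho_\Lambda=-\kappa^2\bigl(c_A\langle A_kA^k\rangle+c_V\langle V_kV^k\rangle\bigr).
\label{Lam}
\end{equation}

We now evaluate exactly the part of (\ref{Lam}) that vacuum dominance approximates, following the argument of Witten \cite{Wit}.
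In Euclidean space, with Hermitian matrices $\gamma_\mu$, we have $V_kV^k=\sum_\mu(\bar{\psi}\gamma_\mu\psi)^2$ and $A_kA^k=\sum_\mu(\bar{\psi}\gamma_5\gamma_\mu\psi)^2$.
In a given gluon field, the operator $\hat{D}=\gamma_\mu D_\mu$ is anti-Hermitian, and the propagator of a light quark of mass $m>0$ is
\begin{equation}
S=(\hat{D}+m)^{-1}=E+S',\qquad E=\frac{m}{m^2-\hat{D}^2},\qquad S'=-\frac{\hat{D}}{m^2-\hat{D}^2}.
\end{equation}
The chirality-flipping part $E$ is a positive operator that commutes with $\gamma_5$, while $S'$ anticommutes with $\gamma_5$.
Vacuum dominance drops $S'$ and replaces $E$ at coincident points by $-\sigma/(4N)$ times the unit matrix.
It gives $\langle A_kA^k\rangle=-\langle V_kV^k\rangle=n\sigma^2/N$.\footnote{
The factor $16/9$ used in \cite{Pop1,Pop2} in place of $n/N$ belongs to the color-octet currents of one flavor.
}

Instead, we keep all the terms that contain $E$, and denote their sum by the subscript $\chi$.
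A trace of an odd number of Dirac matrices vanishes.
Thus $E$ appears only when both currents lie on one quark loop, and then it appears in both propagators.
Such a loop gives $-\mbox{tr}(\gamma_\mu E\gamma_\mu E)$ for vector currents and $+\mbox{tr}(\gamma_\mu E\gamma_\mu E)$ for axial currents.
For this term we define the contact interaction by restricting the Euclidean momentum $Q$ exchanged between the currents to $Q^2<M^2$.
We obtain $\langle A_kA^k\rangle_\chi=-\langle V_kV^k\rangle_\chi=W$, where
\begin{equation}
W=\frac{n}{\mathcal{V}}\int_{Q^2<M^2}\frac{d^4Q}{(2\pi)^4}\sum_\mu\overline{\mbox{Tr}\bigl(K_\mu EK_\mu^\dagger E\bigr)},\qquad K_\mu=\gamma_\mu e^{iQx}.
\label{W}
\end{equation}
The bar is the average over gluon fields, whose measure is positive, and the limit $\mathcal{V}\rightarrow\infty$ is taken before $m\rightarrow0$.
Each trace in (\ref{W}) is the squared Hilbert-Schmidt norm of $E^{1/2}K_\mu E^{1/2}$, so the integrand is nonnegative.

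This integrand is a measurable quantity.
For the currents $j_k=\bar{u}\gamma_kd$ and $j_k=\bar{u}\gamma^5\gamma_kd$, which are conserved in the chiral limit, we define $\Pi_V$ and $\Pi_A$ by
\begin{equation}
i\int d^4x\,e^{iqx}\langle0|\mbox{T}j_k(x)j_l^\dagger(0)|0\rangle=(q_kq_l-g_{kl}q^2)\Pi(Q^2),\qquad Q^2=-q^2.
\label{corr}
\end{equation}
The trace of the right-hand side is $3Q^2\Pi$.
In these correlators both currents lie on one loop, and the terms with $S'$ are the same in the two channels.
The term with $E$ in (\ref{W}) is therefore $\frac{3}{2}Q^2(\Pi_A-\Pi_V)$ per flavor.
In the symmetric phase the two correlators coincide, so the subtraction in (\ref{sub}) does not affect $W$.
Using $d^4Q=\pi^2Q^2dQ^2$ and (\ref{Lam}), we find\footnote{
The same moment of $\Pi_A-\Pi_V$ is known from the electroweak penguin operators in kaon decays \cite{KPR,DG}.
}
\begin{equation}
\Lambda_\chi=-\frac{3n\kappa^2}{32\pi^2}(c_A-c_V)\int_0^{M^2}dQ^2\,Q^4\bigl(\Pi_A(Q^2)-\Pi_V(Q^2)\bigr).
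\label{sumrule}
\end{equation}
The integral is strictly positive, because the pion pole gives $\Pi_A-\Pi_V\simeq2F_\pi^2/Q^2$ at small $Q^2$.
For $\beta=0$, we have $c_A-c_V=\frac{3}{16}\gamma^2(\alpha^2+1)/(\gamma^2+1)$, which is the combination in (\ref{old}).
The exact counterpart of (\ref{old}) is thus negative for all $\gamma$, $\alpha$, $M$ and $N$.

The terms without $E$ also depend on the condensate, because a quark loop at the vertex can emit a gluon that is absorbed by condensed quarks.
To include them, we use the renormalization group.
Let $V^a_k$ and $A^a_k$ be the currents with the color generators $t^a$ inserted, where $\mbox{tr}(t^at^b)=\delta^{ab}/2$, and let
\begin{equation}
u=\bigl(\langle A_kA^k\rangle,\,-\langle V_kV^k\rangle,\,-2\langle V^a_kV^{ak}\rangle,\,2\langle A^a_kA^{ak}\rangle\bigr)^\textrm{T}.
\end{equation}
Then $\Lambda=-\kappa^2\bigl(c_Au_1(M)-c_Vu_2(M)\bigr)$.
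For $f$ massless flavors, the one-loop anomalous dimensions given in Eq.~(16) of \cite{BBK} and confirmed in \cite{BHJ} read, in this basis,
\begin{equation}
\frac{du}{d\tau}=Bu,\qquad d\tau=\frac{\alpha_s}{4\pi}\,d\ln\mu,\qquad
B=\begin{pmatrix}0&0&22/3&0\\0&0&-4/3&6\\6\epsilon&0&d&h\\0&6\epsilon&p&3N\end{pmatrix},
\label{RG}
\end{equation}
where $\mu$ is the renormalization scale and
\begin{equation}
\epsilon=1-\frac{1}{N^2},\qquad d=3N+\frac{4}{3N}-\frac{8f}{3},\qquad h=3N-\frac{12}{N},\qquad p=3N-\frac{40}{3N}.
\end{equation}
The strong coupling runs as $\alpha_s\propto e^{-2b\tau}$, where $b=(11N-2f)/3>0$.
Apart from total derivatives and operators that vanish by the field equations, the only other operator that can mix with these four is $O_G=g_s^{-1}f^{abc}G^aG^bG^c$.
At one loop it decouples, and it satisfies $dO_G/d\tau=\frac{8}{3}(N-f)O_G$ \cite{BBK}.

The behavior at large $M$ is set by the largest eigenvalue of $B$, which we now locate for all $N\geq3$.
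We define $P(s)=s^2-3Ns-36\epsilon$.
The first, second and fourth rows of $Bx=sx$ are solved by
\begin{equation}
x=\Bigl(\frac{22}{3s},\;\frac{2(33N-120/N-2s)}{3P(s)},\;1,\;\frac{ps-8\epsilon}{P(s)}\Bigr)^\textrm{T},
\label{vec}
\end{equation}
and the third row gives
\begin{equation}
\Phi(s)\equiv s-d-\frac{44\epsilon}{s}-h\,\frac{ps-8\epsilon}{P(s)}=0.
\label{sec}
\end{equation}
The roots of $P$ satisfy $s_-<0$ and $3N<s_+<6N$.
For $N\geq3$ we have $h>0$ and $p\geq41/9$.
Thus $ps-8\epsilon$ is negative at $s_-$ and positive at $s_+$, and both residues of $(ps-8\epsilon)/P(s)$ are positive.
It follows that $\Phi$ increases from $-\infty$ to $+\infty$ on each of the four intervals into which $s_-$, $0$ and $s_+$ divide the real line.
The matrix $B$ therefore has four simple real eigenvalues, of which only the largest exceeds $s_+$.
From now on, $s$ denotes this eigenvalue.
It is smaller than $6N$, because
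\begin{equation}
\Phi(6N)=3N-\frac{4+22\epsilon}{3N}+\frac{8f}{3}-h\,\frac{18N^2-80-8\epsilon}{18N^2-36\epsilon}>3N-\frac{26}{3N}-h=\frac{10}{3N}>0.
\end{equation}
We thus have $P(s)>0$ and $33N-120/N-2s>21N-120/N>0$, so all the components of (\ref{vec}) are positive.

The growth rate of $O_G$ is less than $3N$, and hence less than $s$.
Higher loops add terms of order $\alpha_s$ to the evolution matrix of the five operators, and these terms are integrable in $\tau$.
By the standard theorem on integrable perturbations of a linear system with constant coefficients \cite{CL}, $e^{-s\tau}u$ converges to a multiple of $x$.
We obtain
\begin{equation}
\lim_{M\rightarrow\infty}\alpha_s(M)^{s/(2b)}\,\Lambda=-\kappa^2X\,(c_A-r\,c_V),\qquad
r=\frac{x_2}{x_1}=\frac{s\,(33N-120/N-2s)}{11\,(s^2-3Ns-36\epsilon)}>0.
\label{asym}
\end{equation}
All the nonperturbative dynamics and all the dependence on $T_\ast$ are contained in one constant $X$, which is independent of the couplings to torsion.
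No factorization has been assumed, and $r$ receives no corrections from higher loops.
For $\beta=0$, the dependence on the couplings is $\gamma^2(1+r\alpha^2)/(\gamma^2+1)$.
Since $r>0$, neither $\gamma$ nor $\alpha$ can change the asymptotic sign found in the pure ECSK gravity.
For $N=3$, (\ref{sec}) gives $s=13.55$ and $r=1.33$ if $f=3$, and $s=12.74$ and $r=2.47$ if $f=6$.
The corresponding exponents $s/(2b)=0.753$ and $0.910$ agree with those tabulated in \cite{BBK}.

We now determine the remaining constant at leading order in $1/N$, with $f=n$ and $N\alpha_s$ fixed.
In this limit, the average of a product of two color-singlet quark bilinears is the product of their averages, of order $N^2$, plus a connected part of order $N$ \cite{tH,NSVVZ}.
The components $u_1$ and $u_2$ are purely connected, so factorization does not give them directly.
It does give $u_3$ and $u_4$, which drive their evolution.
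The identity $2t^a_{ij}t^a_{kl}=\delta_{il}\delta_{kj}-\delta_{ij}\delta_{kl}/N$ and the Fierz transformation turn the octet operators into products of singlet bilinears.
The left-left and right-right parts become products of currents, whose averages vanish in both phases.
At leading order, the left-right part of $2V^a_kV^{ak}$ becomes $-4\sum_{q,q'}(\bar{q}_Lq'_R)(\bar{q}'_Rq_L)$, and that of $2A^a_kA^{ak}$ has the opposite sign.
The average of $\bar{q}_Lq'_R$ is $\delta_{qq'}\sigma/2$ in the vacuum and zero in the symmetric phase.
At order $N^2$ we therefore have
\begin{equation}
u_{3,4}(\mu)=n\,\sigma^2(\mu)\bigl(1+O(N\alpha_s(\mu))\bigr),
\label{fact}
\end{equation}
where the correction allows for the finite renormalization of the Fierz identities.
The condensate runs inversely to a quark mass, so at one loop $d\sigma^2/d\tau=6N\sigma^2$ and $\sigma^2\propto(\ln\mu)^{9/11}$.

Substituting (\ref{fact}) into the first two rows of (\ref{RG}) gives $du_1/d\tau=\frac{22}{3}n\sigma^2$ and $du_2/d\tau=\frac{14}{3}n\sigma^2$.
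The differences
\begin{equation}
R_1=u_1-\frac{11n}{9N}\sigma^2,\qquad R_2=u_2-\frac{7n}{9N}\sigma^2
\label{rem}
\end{equation}
are thus constant at one loop.
At higher loops, $dR_{1,2}/d\ln\mu$ contains terms of order $N\alpha_s^2\sigma^2\propto(\ln\mu)^{-13/11}$ and $\alpha_s^2\langle O_G\rangle\propto(\ln\mu)^{-18/11}$.
Both are integrable in $\ln\mu$, so $R_1$ and $R_2$ remain bounded as $\mu\rightarrow\infty$.
At leading order in $1/N$, the cosmological constant (\ref{Lam}) is then
\begin{equation}
\Lambda=-\frac{n\kappa^2}{9N}(11c_A-7c_V)\,\sigma^2(M)+O(N\kappa^2\lambda_\textrm{QCD}^6).
\label{main}
\end{equation}
The first term grows as $(\ln M)^{9/11}$ and does not depend on $T_\ast$, while the remainder is bounded in $M$.
Thus $X>0$ and $r=7/11$, in agreement with (\ref{asym}) for $s\rightarrow6N$.\footnote{
At order $N$ both currents lie on one quark loop, so they have the same flavor.
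If torsion couples differently to different flavors, so that $c_A$ and $c_V$ become matrices multiplying the currents of the individual flavors, then (\ref{main}) holds with $nc_A$ and $nc_V$ replaced by the traces of these matrices over the light flavors.
}
For the model of \cite{Pop2}, (\ref{main}) becomes
\begin{equation}
\Lambda=-\frac{n\kappa^2}{48N}\frac{\gamma^2(11+7\alpha^2)}{\gamma^2+1}\,\sigma^2(M)\Bigl[1+O\Bigl(\bigl(\ln(M/\lambda_\textrm{QCD})\bigr)^{-9/11}\Bigr)\Bigr],
\label{new}
\end{equation}
which is negative for all $\gamma$ and $\alpha$.

The coefficients in (\ref{rem}) can be checked with the momentum cutoff used in (\ref{sumrule}).
At order $N$, the singlet correlators are $n$ times those in (\ref{corr}), so each squared current is given by $\frac{3n}{16\pi^2}\int^{M^2}dQ^2\,Q^4\Pi$.
The four-quark terms in the operator product expansion are, at large $N$, $Q^6\Pi_A=\frac{44}{9}\pi\alpha_s\sigma^2$ and $Q^6\Pi_V=-\frac{28}{9}\pi\alpha_s\sigma^2$ \cite{SVZ,BHJ}.
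Integrating them with $d\sigma^2/d\ln Q^2=\frac{3N\alpha_s}{4\pi}\sigma^2$ gives $\frac{11n}{9N}\sigma^2(M)$ and $-\frac{7n}{9N}\sigma^2(M)$.
The leading term of (\ref{main}) is thus the same in the two regularizations, and its numbers 11 and 7 are those familiar from the sum rules for axial and vector mesons.
The part (\ref{sumrule}) supplies $9(c_A-c_V)$ to the combination $11c_A-7c_V$, and the terms without $E$ supply $2(c_A+c_V)$.

The values of $r$ found above show that corrections in $f/N$ are numerically important.
For the physical case, we therefore solve (\ref{RG}) at $N=3$, removing each heavy quark at its threshold.
We take $\alpha_s=0.30$, $0.225$, $0.108$ and $0.020$ at $\mu_0=2$ GeV, $m_b$, $m_t$ and $M=m_\textrm{Pl}$, and we remove the charm quark at $\mu_0$.
The intervals of $\tau$ with $f=4$, $5$ and $6$ are then $0.017$, $0.048$ and $0.120$.
In the leading-logarithm approximation, $u(M)=e^{0.120B_6}e^{0.048B_5}e^{0.017B_4}u(\mu_0)$, where the subscript is $f$, and this gives
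\begin{equation}
\begin{pmatrix}u_1(M)\\u_2(M)\end{pmatrix}=
\begin{pmatrix}1.59&0.30&1.37&1.14\\0.12&2.15&0.62&3.51\end{pmatrix}u(\mu_0).
\label{num}
\end{equation}
All eight coefficients are positive.
For $\beta=0$, the cosmological constant is thus negative whenever the four components of $u(\mu_0)$ are positive, whatever their magnitudes.
Vacuum dominance at $\mu_0$, with $n=3$, gives $u(\mu_0)=(1,1,\frac{8}{3},\frac{8}{3})^\textrm{T}\sigma^2(\mu_0)$, whose two larger components agree with (\ref{fact}) at large $N$.
We have not proved the positivity of $u(\mu_0)$ for three colors.
At $N=3$, the sign of (\ref{sumrule}) and the form (\ref{asym}) are exact, while the sign of the total and the estimate below rely on this hadronic input.

Mercuri's coupling \cite{Merc} corresponds to $\beta=1/\gamma$.
It restores the ECSK value $c_A=3/16$ and leaves (\ref{main}) negative.
In general, for $X>0$, the leading term of $\Lambda$ is positive if and only if $c_A<rc_V$.
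For the couplings (\ref{coup}), this condition reads
\begin{equation}
\beta^2-\frac{2\beta}{\gamma}>1+r\alpha^2,
\label{crit}
\end{equation}
with $r=7/11$ at large $N$.
Within this family, a positive cosmological constant requires a coupling of the torsion trace to the axial current, which is absent from (\ref{old}).
The condition $c_A<rc_V$ also holds for a heavy, propagating axial torsion field \cite{BS}, whose exchange gives $c_A<0$ and $c_V=0$ if its squared mass is positive.

Finally, we estimate the magnitude.
With the above value of $u(\mu_0)$, (\ref{num}) gives $u_1(M)\approx8.6\,\sigma^2(\mu_0)$ and $u_2(M)\approx13.3\,\sigma^2(\mu_0)$.
Their ratio, about $1.5$, replaces the asymptotic $r$ at the Planck scale.
Using $\sigma(\mu_0)\approx-(270\,\mbox{MeV})^3$ \cite{FLAG} and $m_\textrm{Pl}=2.4\times10^{18}$ GeV, we obtain
\begin{equation}
\frac{\rho_\Lambda}{\rho_\textrm{obs}}\approx4\times10^6\,\frac{\gamma^2}{\gamma^2+1}\Bigl(\beta^2-\frac{2\beta}{\gamma}-1-1.5\,\alpha^2\Bigr).
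\label{est}
\end{equation}
The ECSK gravity gives $\rho_\Lambda\approx-(0.1\,\mbox{eV})^4$, and the choice $\alpha=\beta=0$, $\gamma\approx1/550$ of \cite{Pop2} gives $\rho_\Lambda\sim-10\,\rho_\textrm{obs}$.
The observed value can be reached in the region (\ref{crit}), for example with $\alpha=0$, $\beta=-1$ and $\gamma\sim10^{-7}$, but only by tuning the couplings to that value.

\begin{thebibliography}{99}
\bibitem{Pop1} N. J. Pop{\l}awski, Ann. Phys. (Berlin) {\bf 523}, 291 (2011), arXiv:1005.0893.
\bibitem{Pop2} N. J. Pop{\l}awski, Gen. Relativ. Gravit. {\bf 44}, 491 (2012), arXiv:1102.5667.
\bibitem{HD} F. W. Hehl and B. K. Datta, J. Math. Phys. {\bf 12}, 1334 (1971).
\bibitem{Hehl} F. W. Hehl, P. von der Heyde, G. D. Kerlick, and J. M. Nester, Rev. Mod. Phys. {\bf 48}, 393 (1976).
\bibitem{Holst} S. Holst, Phys. Rev. D {\bf 53}, 5966 (1996).
\bibitem{PR} A. Perez and C. Rovelli, Phys. Rev. D {\bf 73}, 044013 (2006).
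\bibitem{FMT} L. Freidel, D. Minic, and T. Takeuchi, Phys. Rev. D {\bf 72}, 104002 (2005).
\bibitem{SVZ} M. A. Shifman, A. I. Vainshtein, and V. I. Zakharov, Nucl. Phys. B {\bf 147}, 385 (1979); {\bf 147}, 448 (1979).
\bibitem{NT} S. Narison and R. Tarrach, Phys. Lett. B {\bf 125}, 217 (1983).
\bibitem{ABC} S. Alexander, T. Biswas, and G. Calcagni, Phys. Rev. D {\bf 81}, 043511 (2010).
\bibitem{ABY} S. Alexander, H. Bernardo, and J. Yan, arXiv:2608.07907.
\bibitem{Liu} J. Liu, T. Manton, Y. Cai, and A. Marcian\`{o}, arXiv:2607.08120.
\bibitem{DTV} D. Diakonov, A. G. Tumanov, and A. A. Vladimirov, Phys. Rev. D {\bf 84}, 124042 (2011), arXiv:1104.2432.
\bibitem{VPA} A. F. Vieira, A. D. Pereira, and R. Alkofer, arXiv:2608.22669.
\bibitem{Wit} E. Witten, Phys. Rev. Lett. {\bf 51}, 2351 (1983).
\bibitem{BBK} M. Beneke, V. M. Braun, and N. Kivel, Phys. Lett. B {\bf 404}, 315 (1997), arXiv:hep-ph/9703389.
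\bibitem{BHJ} D. Boito, D. Hornung, and M. Jamin, J. High Energy Phys. {\bf 12}, 090 (2015), arXiv:1510.03812.
\bibitem{tH} G. 't Hooft, Nucl. Phys. B {\bf 72}, 461 (1974); E. Witten, Nucl. Phys. B {\bf 160}, 57 (1979).
\bibitem{NSVVZ} V. A. Novikov, M. A. Shifman, A. I. Vainshtein, M. B. Voloshin, and V. I. Zakharov, Nucl. Phys. B {\bf 237}, 525 (1984).
\bibitem{PBV} R. Pasechnik, V. Beylin, and G. Vereshkov, arXiv:1302.6456.
\bibitem{Merc} S. Mercuri, Phys. Rev. D {\bf 73}, 084016 (2006), arXiv:gr-qc/0601013.
\bibitem{Alexandrov} S. Alexandrov, Class. Quantum Grav. {\bf 25}, 145012 (2008), arXiv:0802.1221.
\bibitem{KPR} M. Knecht, S. Peris, and E. de Rafael, Phys. Lett. B {\bf 443}, 255 (1998); {\bf 457}, 227 (1999).
\bibitem{DG} J. F. Donoghue and E. Golowich, Phys. Lett. B {\bf 478}, 172 (2000).
\bibitem{CL} E. A. Coddington and N. Levinson, {\em Theory of Ordinary Differential Equations} (McGraw-Hill, New York, 1955), Chap. 3.
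\bibitem{BS} A. S. Belyaev and I. L. Shapiro, Phys. Lett. B {\bf 425}, 246 (1998), arXiv:hep-ph/9712503.
\bibitem{FLAG} Y. Aoki et al. (Flavour Lattice Averaging Group), Eur. Phys. J. C {\bf 82}, 869 (2022).
\end{thebibliography}

\end{document}
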